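# From three symmetric statistics on plane trees to $\ell+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lin and Zhao proved that three statistics on plane trees, larm, rarm and rev, have a symmetric joint distribution. On trees with $\ell$ leaves, we extend this triple to $\ell+1$ statistics whose joint distribution is a single Schur polynomial, and we show that $\ell+1$ is best possible. Their quadruple equidistribution extends to the whole family through a non-recursive bijection, and their trivariate Catalan polynomial is Schur positive. We then determine exactly which multisets of node degrees, and which degree weights, preserve the symmetry of the triple and of its extensions by consecutive members of the family.

## 1. Introduction

Let $\mathcal P_n$ be the set of plane trees with $n\ge1$ edges, and $\mathcal P_{n,\ell}$ the subset with $\ell$ leaves. Nodes are always numbered $0,1,\dots,n$ in preorder. The *degree* of a node is its number of children. Its leftmost child is the *eldest* and its rightmost child is the *youngest*.

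The *type* of a tree is the partition of $n$ formed by the degrees of its internal nodes. Let $\mathcal P_\lambda$ be the set of trees of type $\lambda$. A tuple of statistics is *symmetric* on a set if permuting its entries does not change its joint distribution.

The following statistics are studied in [LLZ].

- $\mathsf{larm}$ and $\mathsf{rarm}$ are the lengths of the *left arm* and *right arm*, the paths from the root to the first and last leaf.
- $\mathsf{rev}$ is the largest $j\le n$ such that the last $j$ nodes are all youngest children.
- $\mathsf{run}$ is the number of internal nodes from the last node of degree at least $2$ onwards. It equals $n$ for a path.

### Previous results

We improve the following theorem, the main result of [LLZ] on these statistics.

**Theorem** (Li–Lin–Zhao [LLZ, Theorem 3.6]). *There is a bijection of $\mathcal P_n$ that preserves $\mathsf{larm}$, $\mathsf{rarm}$ and the number of leaves, and transforms $\mathsf{rev}$ into $\mathsf{run}$. Consequently*
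$$C_n(x,y,z)=\sum_{T\in\mathcal P_n}x^{\mathsf{larm}(T)-1}y^{\mathsf{rarm}(T)-1}z^{\mathsf{rev}(T)-1}$$
*is a symmetric polynomial.*

Their bijection is recursive, and their proof also gives the symmetry on each $\mathcal P_{n,\ell}$. They construct a type-preserving involution $\tilde\vartheta$ that fixes $\mathsf{rarm}$ and exchanges $\mathsf{larm}$ and $\mathsf{rev}$ [LLZ, Proposition 3.3]. They observe that the symmetry of the triple fails for rooted labeled trees with four edges.

The pair $(\mathsf{larm},\mathsf{rarm})$ is symmetric even when the ordered list of degrees of the internal nodes is fixed, by Dyck path involutions of Rubey [R] and Li–Lin [LL]. Dai–Fu–Qiu [DFQ] and Fang–Li–Lin [FLL] have since extended this symmetry of pairs to paths with other boundaries. I know of no earlier strengthening of the three-statistic theorem.

### New results

Let $T\in\mathcal P_{n,\ell}$ and $m=n-\ell$. Write

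- $0=u_0<u_1<\dots<u_m$ for the internal nodes;
- $v_1<\dots<v_m<v_{m+1}=n$ for the youngest children;
- $v'_i=\deg u_0+\dots+\deg u_{i-1}$.

For $i\in[m]=\{1,\dots,m\}$, put $a_i=u_i-i+1$ and $b_i=v_i-i+1$. Define
$$r_0=\#\{i:a_i=b_i\},\qquad r_j=\#\{i: j\in\{a_i,b_i\}\}\quad(1\le j\le\ell).$$
Define $r'_0,\dots,r'_\ell$ in the same way, with $b'_i=v'_i-i+1$ in place of $b_i$.

For example, the tree with preorder degrees $3,3,0,1,2,0,0,1,0,0,2,2,1,0,1,0,1,0$ has
$$a=(1,2,2,4,6,6,6,7,8),\qquad b=(4,5,5,5,6,8,8,8,8),$$
so $(r_0,\dots,r_8)=(2,1,2,0,2,3,3,1,4)$.

**Theorem 1.** *Let $1\le\ell\le n$ and $m=n-\ell$.*

*(a) On $\mathcal P_{n,\ell}$ we have*
$$r_0=r'_0=\mathsf{rarm}-1,\quad r_1=r'_1=\mathsf{larm}-1,\quad r_\ell=\mathsf{rev}-1,\quad r'_\ell=\mathsf{run}-1.$$

*(b) There is an explicit non-recursive bijection $\Psi$ of $\mathcal P_{n,\ell}$ with $r_j(T)=r'_j(\Psi T)$ for all $j$. It preserves the set of leaves and the set of nodes of the right arm, as subsets of $\{0,\dots,n\}$.*

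*(c) The joint distribution is a Schur polynomial:*
$$\sum_{T\in\mathcal P_{n,\ell}}x_0^{r_0(T)}\cdots x_\ell^{r_\ell(T)}=s_{(m,m)}(x_0,\dots,x_\ell).$$
*In particular, $(r_0,\dots,r_\ell)$ is symmetric.*

*(d) If $2\le\ell<n$, then every symmetric tuple of real-valued statistics on $\mathcal P_{n,\ell}$ that contains $\mathsf{larm}$ and $\mathsf{rarm}$ has at most $\ell+1$ entries.*

*(e) The involution $\tilde\vartheta$ fixes $r_0$ and reverses $(r_1,\dots,r_\ell)$.*

**Corollary 2.** *The polynomial $C_n$ is Schur positive. Explicitly,*
$$C_n(x,y,z)=(xyz)^{n-1}+\sum_{m=0}^{n-2}\ \sum_{m\ge i\ge j\ge0}s_{(m-j,m-i)}(1^{n-m-2})\,s_{(i,j)}(x,y,z).$$

Here $1^N$ denotes $N$ variables equal to $1$. For example,
$$C_5=2+2s_1+s_2+s_{11}+s_{21}+s_{22}+s_{33}+s_{444},$$
which agrees with the monomial expansion listed in [LLZ].

Next we fix the entire type. For $p,q\ge1$ with $p+q\le\ell$, call
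$$W_{p,q}=(r_{\ell-q+1},\dots,r_\ell,\ r_0,\ r_1,\dots,r_p)$$
a *window of width* $p+q+1$. The smallest window is $W_{1,1}=(\mathsf{rev}-1,\mathsf{rarm}-1,\mathsf{larm}-1)$.

If $\lambda\vdash n$ has $k$ parts, its trees have $\ell=n-k+1$ leaves. When $k=1$ or $\ell\le2$ we have $\mathcal P_\lambda=\mathcal P_{n,\ell}$, and Theorem 1 applies. The next theorem settles all other types.

**Theorem 3.** *Let $\lambda\vdash n$ have $k\ge2$ parts, with $n-k+1\ge3$. A window of width $d$ is symmetric on $\mathcal P_\lambda$ if and only if every part of $\lambda$ is at least $d$.*

*In that case, fix a vector of $d$ nonnegative integers with sum $\sigma$. The number of trees in $\mathcal P_\lambda$ on which the window equals this vector is*
$$\frac{(k-1)!}{\prod_e\mu_e!}\left[(\sigma+1)\binom{n-d-\sigma-1}{k-\sigma-1}-(d-1)\binom{n-d-\sigma-1}{k-\sigma-2}\right].\tag{1}$$
*Here $\mu_e$ is the multiplicity of $e$ in $\lambda$, and binomial coefficients with negative lower index are zero.*

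For example, $(\mathsf{larm},\mathsf{rarm},\mathsf{rev})$ is symmetric on full $e$-ary trees of any given size for every $e\ge3$.

Finally, let $w_1,w_2,\dots$ lie in a commutative ring. Give a tree of type $\lambda$ the weight $w_\lambda=\prod_iw_{\lambda_i}$.

**Theorem 4.** *For $d\ge3$, the following are equivalent.*

*(i) On every $\mathcal P_{n,\ell}$, every window of width at most $d$ has a symmetric weighted generating polynomial.*

*(ii) $w_iw_j=w_1w_{i+j-1}$ for all $1\le i<d$ and $j\ge1$.*

*For $d=3$, they are also equivalent to:*

*(iii) On every $\mathcal P_n$, the triple $(\mathsf{larm},\mathsf{rarm},\mathsf{rev})$ has a symmetric weighted generating polynomial.*

*Over a field, (ii) holds exactly when $w_j=w_1c^{j-1}$ for some $c$ and all $j$, or when $w_1=\dots=w_{d-1}=0$.*

The symmetry of [LLZ] is the case $d=3$, $w_j=1$. For rooted labeled trees, we show in Section 5 that it fails for every $n\ge4$.

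One ingredient is known. The identity proved in Lemma 6 is the two-row rectangular case of Lam and Pylyavskyy's Schur expansion for reverse plane partitions [LP]. It is closely related to the results of Galashin–Grinberg–Liu [GGL] and of Elizalde–Rubey [ER]. We include a short proof. The new step in Theorem 1 is the encoding by youngest children, which connects $\mathsf{rev}$ to this identity. The identity does not record types, so Theorems 3 and 4 need further arguments.

## 2. Two encodings and a Schur polynomial

Let $\mathcal A$ be the set of pairs $(u,v)$ of strictly increasing sequences of length $m$ in $[n-1]$ with $u_i\le v_i$ for all $i$.

**Lemma 5.** *The maps $T\mapsto(u_i,v_i)_{i\in[m]}$ and $T\mapsto(u_i,v'_i)_{i\in[m]}$ are bijections $\mathcal P_{n,\ell}\to\mathcal A$. For $i\in[m]$,*
$$u_i=v_i\iff u_i=v'_i\iff u_i\text{ lies on the right arm}.$$

*Proof.* We use the classical encoding by degree words [S, §5.3]. The preorder degree words of trees in $\mathcal P_n$ are exactly the nonnegative words $(d_0,\dots,d_n)$ with sum $n$ and
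$$d_0+\dots+d_{t-1}\ge t\qquad(1\le t\le n).$$
These inequalities force $d_0>0=d_n$.

A word with sum $n$, with $m+1$ positive letters and with $d_0>0=d_n$ is equivalent to a pair $(u,v')$ of strictly increasing sequences in $[n-1]$. The partial sum above equals $v'_i$ for $u_{i-1}<t\le u_i$, and equals $n$ for $t>u_m$. So the inequalities reduce to $u_i\le v'_i$, and the second map is a bijection.

Each of the nodes $1,\dots,u_i$ is a child of one of $u_0,\dots,u_{i-1}$. Hence $u_i=v'_i$ is equivalent to
$$\text{no child of }u_0,\dots,u_{i-1}\text{ exceeds }u_i.\tag{2}$$
Condition (2) says that every node after $u_i$ descends from $u_i$. Equivalently, $u_i$ lies on the right arm.

The youngest children smaller than $u_i$ have distinct parents among $u_0,\dots,u_{i-1}$, and none of these parents is the parent of $u_i$. So there are at most $i-1$ of them, and $v_i\ge u_i$. Equality holds exactly when $i$ youngest children are at most $u_i$. This is again (2).

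Thus the first map takes values in $\mathcal A$. It is injective, because the parents of $t=1,\dots,n$ can be recovered in order. If $t-1$ is internal, it is the parent of $t$. Otherwise, the parent of $t$ is the nearest proper ancestor of $t-1$ whose youngest child has not yet appeared. Since $|\mathcal A|=|\mathcal P_{n,\ell}|$, the first map is bijective. ∎

Subtracting $i-1$ from the $i$th entries identifies $\mathcal A$ with the set of *arrays* $(a,b)$. These are the pairs of weakly increasing sequences of length $m$ in $[\ell]$ with $a_i\le b_i$. We regard $a$ as the top row.

**Lemma 6.** *In an array, replace $a_i$ by $0$ whenever $a_i=b_i$, and then sort the top row. This is a bijection onto the semistandard tableaux of shape $(m,m)$ with entries in $\{0,\dots,\ell\}$. The resulting tableau has $r_j$ entries equal to $j$.*

*Proof.* A surviving top entry is strictly smaller than the entry below it, and sorting moves it weakly to the right. So the result is semistandard. It has one zero for each constant column of the array, and one entry $j\ge1$ for each column containing $j$.

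Conversely, take a tableau with bottom row $b$ and top row $0^hc_1\cdots c_{m-h}$, where all $c_j>0$. Put $c_{m-h+1}=\infty$. For $i=1,\dots,m$, let $c_j$ be the first unused entry, set
$$a_i=\min(c_j,b_i),$$
and declare $c_j$ used if $c_j<b_i$.

Both arguments of the minimum increase weakly with $i$, so $(a,b)$ is an array. Since $c_j<b_{h+j}$, induction on $j$ shows that $c_j$ is used by step $h+j$ for each $j\le m-h$. Thus $(a,b)$ is a preimage of the tableau.

In any preimage, let $c_j$ be the first surviving entry at a position at least $i$, or $\infty$ if there is none. Then $a_i\le c_j$ and $a_i\le b_i$, and one of these is an equality. So the rule above is forced, and the preimage is unique. ∎

**Proof of Theorem 1(a)–(d).**

(a) The right arm contains $\mathsf{rarm}-1$ internal nodes other than the root. By Lemma 5, this number equals both $r_0$ and $r'_0$.

A column contains $1$ exactly when $a_i=1$, that is, when $u_i=i$. The first leaf is node number $\mathsf{larm}$, so $r_1=r'_1=\mathsf{larm}-1$.

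A column contains $\ell$ exactly when its bottom entry is $\ell$. The equality $b_i=\ell$ means $v_i=n-(m+1-i)$. This says that the last $m+2-i$ nodes are youngest children, and it holds for exactly $\mathsf{rev}-1$ indices $i\in[m]$. Similarly, $b'_i=\ell$ says that $u_i,\dots,u_m$ all have degree $1$. This holds for exactly $\mathsf{run}-1$ indices.

(b) Let $\Psi T$ be the tree whose pair $(u,v')$ equals the pair $(u,v)$ of $T$. Explicitly, node $u_i$ of $\Psi T$ has degree $v_{i+1}-v_i$, where $v_0=0$, and all other nodes are leaves. All the claims follow from Lemma 5.

(c) Combine Lemmas 5 and 6 with the tableau definition of Schur polynomials [S, §7.10].

(d) Choose a tree uniformly from $\mathcal P_{n,\ell}$. By (c), the $r_j$ have a common variance $\nu$ and a common pairwise covariance $\gamma$. Both $x_0^mx_1^m$ and $x_1^mx_2^m$ occur in $s_{(m,m)}$, and $m\ge1$, so $\nu>0$. Since $\sum_jr_j=2m$ is constant, $\gamma=-\nu/\ell$.

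Suppose that a symmetric $N$-tuple contains $\mathsf{larm}$ and $\mathsf{rarm}$. Then all its entries have variance $\nu$, and all pairs have covariance $-\nu/\ell$. The variance of their sum is
$$N\nu\left(1-\frac{N-1}{\ell}\right).$$
This is nonnegative, so $N\le\ell+1$. ∎

**Proof of Corollary 2.** The path contributes $(xyz)^{n-1}=s_{(n-1,n-1,n-1)}(x,y,z)$. For $\ell\ge2$, Theorem 1 shows that $\mathcal P_{n,\ell}$ contributes
$$s_{(m,m)}(x,y,z,1^{\ell-2})=\sum_{m\ge i\ge j\ge0}s_{(i,j)}(x,y,z)\,s_{(m,m)/(i,j)}(1^{\ell-2}).$$
Rotating the skew shape by $180^\circ$ gives $s_{(m,m)/(i,j)}=s_{(m-j,m-i)}$. ∎

## 3. Noncrossing partitions

Grouping the nodes $1,\dots,n$ by their parents is a classical bijection from $\mathcal P_n$ to the noncrossing partitions of $[n]$; see [P]. We identify a tree with its partition. The block sizes form the type, the block minima are the $u_i+1$, and the block maxima are the $v_i$.

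A block of size $e$ has $e-1$ *gaps*: the possibly empty intervals between its consecutive elements, numbered from left to right. Each gap is a union of blocks. A block is *outer* if it lies in no gap.

The block containing $1$ is outer. For $i\ge1$, the block with minimum $u_i+1$ is outer exactly when (2) holds. Hence there are $r_0+1=\mathsf{rarm}$ outer blocks. Also, $\mathsf{larm}$ is the length of the initial run of block minima, and $\mathsf{rev}$ is the length of the final run of block maxima.

**Proof of Theorem 1(e).** By the proof of [LLZ, Theorem 3.1], $\tilde\vartheta$ reverses the preorder of the non-root nodes and reverses each list of siblings. On partitions it is therefore the reflection $t\mapsto n+1-t$.

The reflection exchanges minima and maxima, so the reflected tree has $u_i^*=n-v_{m+1-i}$ and $v_i^*=n-u_{m+1-i}$. Hence
$$a_i^*=\ell+1-b_{m+1-i},\qquad b_i^*=\ell+1-a_{m+1-i}.$$
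It follows that $r_0^*=r_0$ and $r_j^*=r_{\ell+1-j}$ for $j\ge1$. ∎

We now describe the partitions with prescribed values of $r_1,\dots,r_p$. Given $\alpha_1,\dots,\alpha_p\ge0$ with sum $h$, define $c_0,\dots,c_h\ge0$ by the equality of words
$$\mathtt o\,\mathtt o^{\alpha_1}\mathtt x\,\mathtt o^{\alpha_2}\mathtt x\cdots\mathtt o^{\alpha_p}\mathtt x=\mathtt o\,\mathtt x^{c_0}\,\mathtt o\,\mathtt x^{c_1}\cdots\mathtt o\,\mathtt x^{c_h}.\tag{3}$$
Then $\sum_ic_i=p$ and $c_h\ge1$.

**Lemma 7.** *Suppose that all blocks have size greater than $p$. Then $(r_1,\dots,r_p)=(\alpha_1,\dots,\alpha_p)$ if and only if there are blocks $L_0,\dots,L_h$, with $1\in L_0$, such that:*

- *the first $c_i$ gaps of $L_i$ are empty, for $0\le i\le h$;*
- *gap number $c_i+1$ of $L_i$ begins with $\min L_{i+1}$, for $0\le i<h$.*

*These conditions involve only the first $p$ gaps of each $L_i$.*

*Proof.* Every $b_i$ is at least $v_1$, which exceeds $p$. So $r_j=\#\{i:a_i=j\}$ for $1\le j\le p$.

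Read $1,\dots,n$, writing $\mathtt o$ for each block minimum and $\mathtt x$ for every other element. The minimum $u_i+1$ is preceded by exactly $u_i-i=a_i-1$ letters $\mathtt x$. Thus the prescribed values occur exactly when this word begins with (3).

The stated block conditions clearly produce this prefix. Conversely, suppose that the word begins with (3), and let $t$ be a position of the prefix other than its last. Fewer than $p$ letters $\mathtt x$ occur up to position $t$, whereas a complete block contributes at least $p$. So $t$ is not a block maximum.

If the gap following $t$ is empty, then $t+1$ lies in the block of $t$ and has letter $\mathtt x$. Otherwise $t+1$ begins that gap, so it is a block minimum and has letter $\mathtt o$. Reading the right side of (3) now gives the blocks $L_i$.

The final assertion holds because $c_h\le p$ and $c_i+1\le p$ for $i<h$. ∎

By reflection, if all blocks have size greater than $q$, prescribed values of $r_\ell,\dots,r_{\ell-q+1}$ correspond to a mirror-image chain $R_0,\dots,R_{h'}$. Here $n\in R_0$, and $h'$ is the sum of the prescribed values. The conditions force exactly $q$ gaps to be empty and involve only the last $q$ gaps of each $R_i$.

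## 4. Proof of Theorem 3

Let the window be $W_{p,q}$, so that $d=p+q+1$.

### Sufficiency and the formula

Consider noncrossing partitions of all sizes whose blocks all have size at least $d$. Give a block of size $e$ the weight $tw_e$, where $t$ and the $w_e$ are indeterminates. Let $M$ be their generating function, including the empty partition. Let $B$ be the generating function of those with exactly one outer block. Then
$$B=t\sum_{e\ge d}w_eM^{e-1},\qquad M=\frac1{1-B}.\tag{4}$$

Prescribe a window vector $\alpha$ with sum $\sigma$, and let $\alpha_0$ be the value prescribed for $r_0$. By Lemma 7 and its reflection, a partition has this vector exactly when it has $\alpha_0+1$ outer blocks and the required chains $L_0,\dots,L_h$ and $R_0,\dots,R_{h'}$.

The blocks $L_0$ and $R_0$ are the first and last outer blocks. If they coincide, their first $p$ gaps and last $q$ gaps are still disjoint, because there are at least $d-1=p+q$ gaps. So the two chains never interfere.

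Call the outer blocks, followed by $L_1,\dots,L_h,R_1,\dots,R_{h'}$, the *skeleton*. It consists of $\alpha_0+1+h+h'=\sigma+1$ distinct blocks. Every partition with window vector $\alpha$ is built exactly once as follows.

1. Choose arbitrary sizes $e_0,\dots,e_\sigma\ge d$ for the skeleton blocks. Their relative positions are then determined by $\alpha$.
2. Leave the $p+q=d-1$ prescribed gaps empty.
3. Into each of the other $\sum_i(e_i-1)-(d-1)$ gaps of skeleton blocks, insert an arbitrary partition counted by $M$. In the gap that begins with $\min L_{i+1}$, insert it after $\max L_{i+1}$. In the gap that ends with $\max R_{i+1}$, insert it before $\min R_{i+1}$.

The generating function of these partitions is therefore
$$B^{\sigma+1}M^{-(d-1)}=B^{\sigma+1}(1-B)^{d-1}.\tag{5}$$
It depends on $\alpha$ only through $\sigma$, which proves the symmetry. The construction also gives an explicit type-preserving action of $\mathfrak S_d$: permute $\alpha$, while keeping the list of skeleton sizes and the left-to-right list of inserted partitions.

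To obtain (1), put $H(\xi)=\xi^{\sigma+1}(1-\xi)^{d-1}$ and $\phi(\xi)=\sum_{e\ge d}w_e(1-\xi)^{1-e}$. By (4), $B=t\phi(B)$. Lagrange inversion [S, §5.4] gives
$$[t^kw_\lambda]H(B)=\frac1k[\xi^{k-1}w_\lambda]\,H'(\xi)\phi(\xi)^k=\frac{(k-1)!}{\prod_e\mu_e!}\,[\xi^{k-1}]\,H'(\xi)(1-\xi)^{k-n}.$$
Substituting
$$H'(\xi)=(\sigma+1)\xi^\sigma(1-\xi)^{d-1}-(d-1)\xi^{\sigma+1}(1-\xi)^{d-2}$$
yields (1).

### Necessity

Suppose that the smallest part $\delta$ of $\lambda$ is less than $d$. A subtuple of a symmetric tuple is symmetric, so it suffices to find a nonsymmetric subwindow. An *ordering* will mean a sequence $(e_1,\dots,e_k)$ obtained by rearranging $\lambda$.

**Case 1: $\delta\ge3$.** Shrink the window so that $p,q\ge1$ and $p+q=\delta$. Then Lemma 7 and its reflection both apply. We compare two window vectors that are permutations of each other.

First take $r_0=k-1$, with all other window entries zero. The condition $r_0=k-1$ says that every block is outer, so every block is an interval. The other entries then vanish by Lemma 7 and its reflection. There is one such partition for each ordering.

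Next take $r_p=k-1$, with all other window entries zero. The chain $L_0,\dots,L_{k-1}$ of Lemma 7 now contains every block. So the conditions on $r_1,\dots,r_p$ give one partition for each ordering $(|L_0|,\dots,|L_{k-1}|)$. In this partition $r_0=0$, $R_0=L_0$, and the only nonempty gap of $L_0$ is its $p$th.

The remaining $q$ window entries vanish exactly when the last $q$ gaps of $L_0$ are empty. This means $|L_0|>p+q=\delta$. Orderings that begin with $\delta$ are excluded, so the second count is strictly smaller than the first.

**Case 2: $\delta\le2$.** We show that $(\mathsf{larm},\mathsf{rarm},\mathsf{rev})$ is not symmetric. Note that $\mathsf{rev}=1$ exactly when the nodes $n-1$ and $n$ are siblings.

A tree has $\mathsf{rarm}=k$ exactly when all its internal nodes lie on the right arm. Such trees correspond to orderings, by reading the degrees from the root. The same holds for $\mathsf{larm}=k$ and the left arm.

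Consider an ordering with exactly $j$ leading ones. Here $j<k$, because $\sum_i(e_i-1)=\ell-1\ge2$.

- Its right-arm tree has $\mathsf{larm}=j+1$. It has $\mathsf{rev}=1$ exactly when $e_k\ge2$.
- Its left-arm tree has $\mathsf{rarm}=j+1$, and $n$ is the youngest child of its $(j+1)$st internal node. It has $\mathsf{rev}=1$ exactly when the sibling preceding $n$ is a leaf, that is, when $e_{j+1}\ge3$ or $j=k-1$.

Compare the values $(j+1,k,1)$ and $(k,j+1,1)$ of the triple for $j\le k-2$. Symmetry would require that, among orderings with exactly $j$ leading ones,
$$\#\{e_k\ge2\}=\#\{e_{j+1}\ge3\}.\tag{6}$$

Suppose that $\lambda$ has a part $2$. Since $\ell\ge3$, it has at least two parts greater than $1$. Take $j=\mu_1\le k-2$. The left side of (6) counts all orderings with $j$ leading ones. The right side omits those with $e_{j+1}=2$, and these exist.

Suppose instead that $\lambda$ has no part $2$. Then it has a part $1$ and a part at least $3$. Take $j=0$. The right side of (6) counts all orderings with no leading one. The left side omits those that end in $1$, and these exist.

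So (6) fails in both situations. ∎

## 5. Proof of Theorem 4, and labeled trees

**(ii) implies (i).** Let $\lambda\vdash n$ have $m+1$ parts, one of which is smaller than $d$, and put $\ell=n-m$. We claim that $w_\lambda=w_1^mw_\ell$.

This is trivial for $m=0$. Otherwise, one application of (ii) produces a factor $w_1$. The relations with $i=2$ give
$$w_1w_ew_f=w_2w_{e-1}w_f=w_1w_{e-1}w_{f+1}\qquad(e\ge2).$$
Repeating this reduces all indices but one to $1$. The sum of the indices remains $n$, which proves the claim.

Fix a window of width at most $d$. Let $F$ and $F_\lambda$ be its unweighted generating polynomials on $\mathcal P_{n,\ell}$ and $\mathcal P_\lambda$. By the claim, its weighted polynomial is
$$w_1^mw_\ell\,F+\sum_\lambda\bigl(w_\lambda-w_1^mw_\ell\bigr)F_\lambda,$$
where $\lambda\vdash n$ ranges over the partitions with $m+1$ parts, all at least $d$. Every term is symmetric by Theorems 1 and 3.

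**(i) implies (ii).** The case $i=1$ is trivial. For $2\le i<d$ and $j\ge1$, take $n=i+j$, $\ell=n-1$ and the window $W_{i-1,1}$, which has width $i+1\le d$. Each array is now a single column. So exactly two of $r_0,\dots,r_\ell$ equal $1$, and the rest vanish.

The values $r_0=r_1=1$ occur only for the column $(1,1)$. Its partition has blocks $\{1\}$ and $\{2,\dots,n\}$, with weight $w_1w_{n-1}$.

The values $r_{i-1}=r_\ell=1$ occur only for the column $(i-1,\ell)$. Its partition has blocks $\{1,\dots,i-1,n\}$ and $\{i,\dots,n-1\}$, with weight $w_iw_j$. Symmetry equates these two weights.

**Condition (iii).** For $d=3$, summing (i) over $\ell\ge2$ and adding the path gives (iii).

For the converse, give a block of size $e$ the weight $w_et^e$. Let $N$ be the generating function of all noncrossing partitions, including the empty one, and put
$$U=\sum_{e\ge2}w_et^eN^{e-2},\qquad V=\sum_{e\ge3}w_et^eN^{e-3}.$$
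Then $U=w_2t^2+VN$.

A partition has $(\mathsf{larm},\mathsf{rarm},\mathsf{rev})=(1,2,1)$ exactly when it has two outer blocks, both of size at least $2$, with the first gap of the first and the last gap of the second empty. These partitions contribute $U^2$.

A partition has the value $(2,1,1)$ exactly when it has one outer block, whose last gap is empty and whose first gap holds a nonempty partition with $\mathsf{larm}=1$. The outer block then has size at least $3$. The partition in its first gap is either a single point or has its first two points in one block. These partitions contribute $V(w_1t+UN)$.

The difference of the two contributions is
$$U^2-V(w_1t+UN)=w_2t^2U-w_1tV=\sum_{j\ge2}(w_2w_j-w_1w_{j+1})\,t^{j+2}N^{j-2}.\tag{7}$$
Under (iii), this series vanishes. Since $N$ has constant term $1$, induction on $j$ gives $w_2w_j=w_1w_{j+1}$ for all $j\ge2$. This is (ii) for $d=3$.

**Weights in a field.** If $w_1\ne0$, then (ii) gives $w_{j+1}=(w_2/w_1)w_j$. If $w_1=0$, it gives $w_i^2=0$ for all $i<d$. Conversely, both families of weights satisfy (ii). ∎

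A *rooted labeled tree* is a plane tree with root label $0$ and the other nodes labeled bijectively by $[n]$, so that siblings increase from left to right. Its statistics are those of the underlying plane tree.

**Corollary 8.** *The symmetry criterion of Theorem 3 also holds for rooted labeled trees of type $\lambda$. On the set of all rooted labeled trees with $n$ edges, $(\mathsf{larm},\mathsf{rarm},\mathsf{rev})$ is symmetric if and only if $n\le3$.*

*Proof.* Every plane tree of type $\lambda$ has $n!/\prod_i\lambda_i!$ labelings, which gives the first assertion.

For $n\le3$, each $\mathcal P_{n,\ell}$ consists of a single type, so Theorem 1 gives the symmetry. For $n\ge4$, put $w_e=1/e!$ in (7). Then
$$w_2w_j-w_1w_{j+1}=\frac{j-1}{2\,(j+1)!}>0\qquad(j\ge2),$$
so the coefficient of $t^n$ is positive. Thus the value $(1,2,1)$ occurs strictly more often than $(2,1,1)$. ∎
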